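# A short proof of the Ournycheva–Rubin inversion theorem for the Radon transform on matrix spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ournycheva and Rubin proved that the Radon transform over matrix $k$-planes in the space of real $n\times m$ matrices exists on $L^p$ exactly for $p<(n+m-1)/(k+m-1)$. For $k\le n-m$ they inverted it on this whole range. We prove their theorem, including its sharpness, from two elementary integrals and an integration by parts. The same two integrals give an explicit inversion formula that involves no distributions and converges almost everywhere on the whole range.

## 1. The theorem

Fix integers $m\ge1$ and $1\le k<n$, and put
$$\ell=n-k,\qquad d=\frac{m+1}{2},\qquad p_0=\frac{n+m-1}{k+m-1}.$$
Let $M_{q,m}$ be the space of real $q\times m$ matrices, with transpose $x'$ and norm $|x|=(\operatorname{tr}x'x)^{1/2}$. For any matrix with $m$ columns, put
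$$\Delta(x)=\det(I+x'x)\ \ge\ 1+|x|^2 .$$
Let $P$ be the cone of positive definite symmetric $m\times m$ matrices, with measure $ds=\prod_{h\le i}ds_{hi}$. The group $O(n)$ and the Stiefel manifold $V=\{\xi\in M_{n,\ell}:\xi'\xi=I\}$ carry their invariant probability measures. All functions are Borel, and $C$ denotes a constant that may change from line to line.

**The transform.** Write $\xi\in V$ as $\xi=\gamma\xi_0$, with $\gamma\in O(n)$ and $\xi_0=\begin{bmatrix}0\\ I_\ell\end{bmatrix}$. For $t\in M_{\ell,m}$, the Radon transform integrates $f$ over the plane $\{x\in M_{n,m}:\xi'x=t\}$:
$$Rf(\xi,t)=\int_{M_{k,m}}f\Big(\gamma\begin{bmatrix}\omega\\ t\end{bmatrix}\Big)\,d\omega .$$

**Mean values.** Suppose $k\le n-m$. For $r\in\overline P$ and $s\in P$, define
$$\mathcal M_rf(x)=\int_{O(n)}f(x+\gamma y)\,d\gamma,\qquad \Phi_x(s)=\int_V Rf(\xi,\xi'x+t)\,d\xi ,$$
where $y\in M_{n,m}$ and $t\in M_{\ell,m}$ satisfy $y'y=r$ and $t't=s$. The admissible $y$ form a single $O(n)$-orbit, so the choice of $y$ does not matter. Formula (12) below shows that the choice of $t$ does not matter either.

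**The fractional derivative.** On symmetric matrices, let
$$\partial_{hi}=\tfrac12(1+\delta_{hi})\frac{\partial}{\partial s_{hi}},\qquad D=\det(\partial_{hi}).$$
Put $\Gamma_m(\alpha)=\pi^{m(m-1)/4}\prod_{i=0}^{m-1}\Gamma(\alpha-i/2)$. For $\psi\in C_c^\infty(P)$, extended by zero, the Gårding–Gindikin integrals are
$$I_+^\alpha\psi(s)=\frac1{\Gamma_m(\alpha)}\int_P\psi(s-r)\det(r)^{\alpha-d}\,dr\quad(\alpha>d-1),\qquad I_+^{-k/2}\psi=I_+^{N-k/2}D^N\psi .$$
Here $N$ is any integer with $2N-k\ge m$; independence of $N$ follows from (8) below. As in [OR1], define
$$\langle D_-^{k/2}\Phi,\psi\rangle=\int_P\Phi(s)\,I_+^{-k/2}\psi(s)\,ds. \tag{1}$$

**Theorem 1 (Ournycheva–Rubin).** *Let $1\le p<p_0$ and $f\in L^p(M_{n,m})$.*

**(a)** *The integral $Rf(\xi,t)$ converges absolutely for almost all $(\xi,t)$.*

**(b)** *Let $k\le n-m$. For every $x$, the integrals (1) with $\Phi=\Phi_x$ converge absolutely, and the distribution $D_-^{k/2}\Phi_x$ is the locally integrable function $r\mapsto\pi^{km/2}\mathcal M_rf(x)$. With this identification,*
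$$f(x)=\pi^{-km/2}\lim_{r\to0}\,(D_-^{k/2}\Phi_x)(r)\qquad\text{in }L^p(dx). \tag{2}$$

**(c)** *Suppose instead that $f$ is continuous and $|f|\le C\Delta^{-\lambda/2}$ with $\lambda>k+m-1$. Then $Rf$ converges absolutely everywhere. If $k\le n-m$, then (b) holds and the limit (2) is uniform.*

**(d)** *All three restrictions are sharp. There is a positive continuous function $f_*\le\Delta^{-(k+m-1)/2}$ that belongs to $L^p$ for every $p\ge p_0$ and has $Rf_*\equiv\infty$. If $k>n-m$, then $R$ is not injective on Schwartz functions.*

Formula (2), in its $L^p$ and uniform versions, is the "main result" of [OR1, §6.2]. The existence and sharpness statements come from Chapter 4 and Appendix B there.

## 2. Previous work and what is new

Petrov and Shibasov inverted $R$ on Schwartz functions; see the account in [OR1]. Theorem 1 was proved in [OR1], and the mean value method was published in [OR2]. The other inversion methods of [OR1], by Riesz potentials and plane waves, are separate results for smaller function classes and are not discussed here. Rubin [R] revisited the case $m=1$. I know of no simpler proof for $m>1$ than the original, and I compare with the text of [OR1].

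We keep the classical Funk–Radon–Helgason reduction to an Abel equation. The work lies in proving convergence up to the sharp exponent, and this is the part we replace.

| Step | In [OR1] | Here |
|---|---|---|
| Existence | Existence theory for right-sided fractional integrals on $P$; alternatively, a weighted identity derived from the bi-Stiefel decomposition, which is proved with matrix Bessel functions | A Gaussian integral evaluated by rows and by columns, then Hölder's inequality |
| Convergence and value of (1) | The symmetry $s\mapsto s^{-1}$ between left- and right-sided fractional integrals, its analytic continuation, a Stiefel computation for $k<m$, and the semigroup law on the Wallach set | One operator $J$, a cofactor expansion with integration by parts in $\mathbb R^m$, then Fubini's theorem |
| Counterexample at $p_0$ | An appendix of estimates in eigenvalue coordinates | An average of powers of $\Delta$, then Minkowski's inequality |

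The proof uses no continuation in the order $\alpha$ and no matrix beta integrals, and it does not distinguish $k<m$ from $k\ge m$.

The two integrals themselves are known. Lemma 1 is the normalizing integral of the matrix $t$-distribution, computed by a recursion in the style of Hua [H]. Lemma 2 is the ellipsoid formula of Furstenberg and Tzkoni [FT], and it is also a special case of the weighted identity in [OR1]. The Laplace transform computation in (7) is standard. We prove all of these.

The new points are the direct route from these integrals to Theorem 1, the proof of the decay estimate in Lemma 3, the treatment of the endpoint, and Theorem 2.

Theorem 2, in §6, is a pointwise inversion formula and is not needed for Theorem 1. Wavelet inversion formulas were known in the $L^2$ setting [OOR]. Ournycheva and Rubin [OR3, §1] noted that no formula free of distributions was available for general continuous functions or for $L^p$ with $p\ne2$. I know of no later one.

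Besides textbook real analysis, including uniqueness for the Laplace transform, we quote only Wishart's formula [M, Theorems 2.1.14 and 2.1.15]. For $q\ge m$,
$$\int_{M_{q,m}}H(y'y)\,dy=\frac{\pi^{qm/2}}{\Gamma_m(q/2)}\int_PH(s)\det(s)^{q/2-d}\,ds, \tag{W}$$
whenever $H\ge0$ or either side converges absolutely.

## 3. Existence and sharpness

Let $c(\lambda)=\int_{\mathbb R^m}(1+|w|^2)^{-\lambda/2}\,dw$. This equals $\pi^{m/2}\Gamma(\frac{\lambda-m}2)/\Gamma(\frac\lambda2)$ for $\lambda>m$ and is infinite otherwise. Put
$$A_q(\lambda)=c(\lambda)\,c(\lambda-1)\cdots c(\lambda-q+1).$$
Then $A_q(\lambda)<\infty$ exactly when $\lambda>q+m-1$, and $A_q(q+m-1+\varepsilon)\asymp1/\varepsilon$ as $\varepsilon\downarrow0$.

**Lemma 1.** *For $a\in P$ and real $\lambda$,*
$$\int_{M_{q,m}}\det(a+y'y)^{-\lambda/2}\,dy=A_q(\lambda)\det(a)^{(q-\lambda)/2}.$$

*Proof.* For a row vector $w$ we have $\det(a+w'w)=\det(a)(1+wa^{-1}w')$. The substitution $w\mapsto wa^{1/2}$ gives the case $q=1$. In general, $y'y$ is the sum of $w'w$ over the rows $w$ of $y$. Integrate out the rows one at a time; each step lowers $\lambda$ by one. ∎

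Taking $a=I$ and $a=I+t't$ gives
$$\int_{M_{n,m}}\Delta^{-\lambda/2}=A_n(\lambda),\qquad R(\Delta^{-\lambda/2})(\xi,t)=A_k(\lambda)\,\Delta(t)^{(k-\lambda)/2}. \tag{3}$$

**Lemma 2.** *For $y\in M_{n,m}$,*
$$\int_V\Delta(\xi'y)^{-n/2}\,d\xi=\Delta(y)^{-\ell/2}.$$

*Proof.* Put $B=I_n+yy'$. The identity $\det(I+XY)=\det(I+YX)$ gives $\det B=\Delta(y)$ and $\det(\xi'B\xi)=\Delta(\xi'y)$.

For $z\in M_{n,\ell}$, the symmetric $n\times n$ matrices $\xi_0z'z\xi_0'$ and $zz'$ have the same eigenvalues, so they are $O(n)$-conjugate. Hence
$$\int_V e^{-\pi\operatorname{tr}(B\xi z'z\xi')}\,d\xi=\int_{O(n)}e^{-\pi\operatorname{tr}(B\gamma zz'\gamma')}\,d\gamma .$$
Integrate in $z$. On the left, each of the $n$ rows of $z$ contributes a Gaussian integral equal to $\det(\xi'B\xi)^{-1/2}$. On the right, each of the $\ell$ columns contributes $\det(B)^{-1/2}$. ∎

**Proof of (a).** For fixed $\xi$ and $x$, Fubini's theorem gives
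$$\int_{M_{\ell,m}}Rf(\xi,\xi'x+t)\,u(t)\,dt=\int_{M_{n,m}}f(x+y)\,u(\xi'y)\,dy, \tag{4}$$
provided $f,u\ge0$ or the right side converges absolutely. Apply this to $|f|$ and $u=\Delta^{-n/2}$, and integrate in $\xi$. Lemma 2 and Hölder's inequality give, for every $x$,
$$\int_V\int_{M_{\ell,m}}R|f|(\xi,\xi'x+t)\,\Delta(t)^{-n/2}\,dt\,d\xi=\int|f(x+y)|\,\Delta(y)^{-\ell/2}\,dy\le C\|f\|_p. \tag{5}$$
Indeed, by (3), $\Delta^{-\ell/2}\in L^{p'}$ when $\ell p'>n+m-1$, and this condition is exactly $p<p_0$. For $p=1$, use $\Delta\ge1$. Taking $x=0$ proves (a). ∎

**Proof of (d).** Put
$$f_*=\int_0^1\Delta^{-(k+m-1+\varepsilon)/2}\,d\varepsilon .$$
This function is continuous, and $0<f_*\le\Delta^{-(k+m-1)/2}\le1$. Since $p_0>1$, Minkowski's inequality and (3) give
$$\|f_*\|_{p_0}\le\int_0^1A_n(n+m-1+p_0\varepsilon)^{1/p_0}\,d\varepsilon\le C\int_0^1\varepsilon^{-1/p_0}\,d\varepsilon<\infty .$$
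Being bounded, $f_*$ lies in $L^p$ for all $p\ge p_0$. On the other hand, for every $(\xi,t)$,
$$Rf_*(\xi,t)\ge\Delta(t)^{-m/2}\int_0^1A_k(k+m-1+\varepsilon)\,d\varepsilon=\infty .$$

For non-injectivity we repeat the short argument of [OR1]. If $\ell<m$, the matrices of rank greater than $\ell$ form a nonempty open subset of $M_{n,m}$. Choose a Schwartz function $f\ne0$ whose Fourier transform $\mathcal Ff$ is supported there. By (4) with $x=0$ and $u(t)=e^{i\operatorname{tr}(b't)}$, the Fourier transform of $Rf(\xi,\cdot)$ at $b$ equals $\mathcal Ff(\xi b)$. This is zero because $\operatorname{rank}(\xi b)\le\ell$. Thus $Rf=0$. ∎

## 4. The fractional derivative of a test function

Let $H$ be a continuous function on symmetric matrices, supported in $\overline P$. Put
$$JH(s)=\pi^{-m/2}\int_{\mathbb R^m}H(s-w'w)\,dw,$$
where $w$ is a row vector. Only $|w|^2\le\operatorname{tr}s$ contributes, so $JH$ is again continuous and supported in $\overline P$. Stacking rows gives
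$$J^qH(s)=\pi^{-qm/2}\int_{M_{q,m}}H(s-\omega'\omega)\,d\omega . \tag{6}$$
By (W), $J^q=I_+^{q/2}$ for $q\ge m$. Also,
$$J^2D\chi=\chi\qquad\text{for }\chi\in C_c^\infty(P). \tag{7}$$
To see this, consider the Laplace transform $\int e^{-\operatorname{tr}(zs)}H(s)\,ds$ for $z\in P$. Integration by parts shows that $D$ multiplies it by $\det z$. The operator $J$ preserves its absolute convergence and multiplies it by $\pi^{-m/2}\int e^{-wzw'}\,dw=(\det z)^{-1/2}$. So both sides of (7) have the same Laplace transform.

**Lemma 3.** *Let $\psi\in C_c^\infty(P)$ and $g=I_+^{-k/2}\psi$. Then $J^kg=\psi$, and*
$$|g(s)|\le C\det(I+s)^{-n/2}\det(s)^{\ell/2-d}\qquad(s\in P).$$

*Proof.* By definition, $g=J^{2N-k}D^N\psi$. Repeated use of (7) gives $J^kg=\psi$ and
$$g=D^j\psi\quad\text{if }k=2j,\qquad g=JD^j\psi\quad\text{if }k=2j-1. \tag{8}$$
For even $k$, the function $g$ has compact support in $P$, and we are done.

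Let $k=2j-1$. Choose $0<\delta<b$ with $\operatorname{supp}\psi\subset K=\{r:\delta I\le r\le bI\}$. Then $g$ is supported in $\{s\ge\delta I\}$, where $\det s\asymp\det(I+s)$. Since $n/2-\ell/2+d=j+m/2$, it suffices to prove
$$|g(s)|\le C\det(I+s)^{-j-m/2}. \tag{9}$$

Both $J$ and $D$ commute with the substitutions $s\mapsto\beta s\beta'$, $\beta\in O(m)$. The rotated copies of $\psi$ are supported in $K$, and their derivatives of each order are bounded uniformly in $\beta$. We may therefore assume that $s$ is diagonal, with largest entry $\sigma=s_{11}$. We may also assume $\sigma>2b$, since $g$ is bounded on bounded sets.

*The domain of integration.* Let $E=\{w:s-w'w\in K\}$, a compact set. If $E$ is empty, then $g(s)=0$, so suppose it is not. The entries of a matrix in $K$ are at most $b$ in absolute value. Hence, for $w\in E$ and $i\ge2$,
$$\sigma-b\le w_1^2\le\sigma,\qquad |w_1w_i|\le b,\qquad s_{ii}\le b+w_i^2 .$$
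It follows that $w_1^2\ge\sigma/2$, that $w_i^2\le2b^2/\sigma\le b$, and that $s_{ii}\le2b$. Moreover, $|w_1|$ lies in an interval of length at most $b/\sqrt\sigma$. Thus
$$w_1^2\ge\sigma/2\ \text{ on }E,\qquad \operatorname{vol}E\le C\sigma^{-m/2},\qquad \det(I+s)\le C\sigma. \tag{10}$$

*Each $D$ gains a factor $w_1^{-2}$.* Let $Q_i$ be the cofactor of the entry $(1,i)$ in the matrix of commuting operators $(\partial_{hi})$, with $Q_1=1$ if $m=1$. Then $\sum_i\partial_{hi}Q_i=\delta_{h1}D$. For smooth $\chi$ supported in $K$, the chain rule gives
$$\sum_i\frac{\partial}{\partial w_i}\big[(Q_i\chi)(s-w'w)\big]=-2\sum_{h,i}w_h\,(\partial_{hi}Q_i\chi)(s-w'w)=-2w_1\,(D\chi)(s-w'w).$$
Multiply by $w_1^{-2\nu-1}$, which is smooth near $E$, and integrate by parts. Only the term $i=1$ survives:
$$\int w_1^{-2\nu}(D\chi)(s-w'w)\,dw=-\big(\nu+\tfrac12\big)\int w_1^{-2\nu-2}(Q_1\chi)(s-w'w)\,dw. \tag{11}$$
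Apply (11) successively for $\nu=0,\dots,j-1$, with $\chi=Q_1^\nu D^{j-1-\nu}\psi$. Together with (10), this gives
$$|g(s)|\le C\int_Ew_1^{-2j}\,\big|(Q_1^j\psi)(s-w'w)\big|\,dw\le C\sigma^{-j-m/2}\le C\det(I+s)^{-j-m/2},$$
which is (9). ∎

## 5. Inversion

**Proof of (b).** By linearity we may assume $f\ge0$. Fix $x$ and put $F(r)=\mathcal M_rf(x)$. If $t't=s$, Tonelli's theorem gives the Abel equation
$$\Phi_x(s)=\int_{M_{k,m}}\int_{O(n)}f\Big(x+\gamma\begin{bmatrix}\omega\\ t\end{bmatrix}\Big)\,d\gamma\,d\omega=\int_{M_{k,m}}F(s+\omega'\omega)\,d\omega. \tag{12}$$

Let $\psi$ and $g$ be as in Lemma 3. That lemma, (W) with $q=\ell\ge m$, and (5) give
$$\int_P\Phi_x(s)\,|g(s)|\,ds\le C\int_{M_{\ell,m}}\Phi_x(t't)\,\Delta(t)^{-n/2}\,dt\le C\|f\|_p .$$
So (1) converges absolutely. We may therefore insert (12), substitute $r=s+\omega'\omega$, and use Fubini's theorem and (6):
$$\int_P\Phi_x\,g\,ds=\int_PF(r)\int_{M_{k,m}}g(r-\omega'\omega)\,d\omega\,dr=\pi^{km/2}\int_PF\,J^kg\,dr=\pi^{km/2}\int_PF\psi\,dr .$$
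In particular $F\psi$ is integrable for every $\psi$. Hence $F$ is locally integrable on $P$, and $D_-^{k/2}\Phi_x=\pi^{km/2}F$.

Finally, take $y=\begin{bmatrix}r^{1/2}\\0\end{bmatrix}$ in the definition of $\mathcal M_r$. For $r,r_1\in\overline P$, Minkowski's inequality gives
$$\|\mathcal M_rf-\mathcal M_{r_1}f\|_p\le\sup\big\{\|f(\cdot+z)-f\|_p:\ |z|\le|r^{1/2}-r_1^{1/2}|\big\}. \tag{13}$$
Thus $r\mapsto\mathcal M_rf$ is continuous from $\overline P$ to $L^p$. This continuity also singles out the representative of $D_-^{k/2}\Phi_x$ used in (2). Since $\mathcal M_0f=f$, formula (2) follows. ∎

**Proof of (c).** By (3), $R|f|$ is finite everywhere. Since $\lambda p_0>n+m-1$, (3) also shows that $f\in L^p$ for $p$ slightly less than $p_0$, so (b) applies. The function $f$ vanishes at infinity and is therefore uniformly continuous. Now (13), with the supremum norm, gives uniform convergence in (2). ∎

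This completes the proof of Theorem 1.

## 6. A pointwise inversion formula

Differentiating Lemma 2 in a matrix scale parameter produces an explicit filter for the convolution–backprojection method. For that method when $m=1$, see [OR3] and its references.

**Theorem 2.** *Let $1\le k\le n-m$, and fix an integer $j$ with $\ell+2j>nm$. For $t\in M_{\ell,m}$, put*
$$u(t)=(-1)^{mj}D_a^j\Big[\det(a)^{k/2}\det(a+t't)^{-n/2}\Big]_{a=I},\qquad \kappa=\frac{\pi^{nm/2}\,\Gamma_m(j-k/2)}{\Gamma_m(\ell/2)},$$
*where $D_a$ is $D$ acting in $a\in P$. If $f\in L^p(M_{n,m})$ and $1\le p<p_0$, then*
$$f(x)=\lim_{\varepsilon\downarrow0}\ \frac1{\kappa\,\varepsilon^{km}}\int_V\int_{M_{\ell,m}}Rf(\xi,\xi'x+\varepsilon t)\,u(t)\,dt\,d\xi. \tag{14}$$
*The integral converges absolutely for every $x$ and every $\varepsilon>0$. The limit holds in $L^p$ and at every Lebesgue point of $f$. It is uniform for the functions of Theorem 1(c).*

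*Proof.* Replace $y$ by $ya^{-1/2}$ in Lemma 2:
$$\int_V\det(a)^{k/2}\det(a+y'\xi\xi'y)^{-n/2}\,d\xi=\det(a+y'y)^{-\ell/2}. \tag{15}$$
Next, differentiate the Gaussian integral $\det(a)^{-\ell/2}=\pi^{-\ell m/2}\int_{M_{\ell,m}}e^{-\operatorname{tr}(at't)}\,dt$. Substituting $t\mapsto ta^{-1/2}$ and using (W) gives the classical Cayley identity
$$(-1)^{mj}D^j\det(a)^{-\ell/2}=\pi^{-\ell m/2}\int\det(t't)^j\,e^{-\operatorname{tr}(at't)}\,dt=b_j\det(a)^{-\ell/2-j},$$
where $b_j=\Gamma_m(\ell/2+j)/\Gamma_m(\ell/2)>0$. This is where $\ell\ge m$ is needed, since otherwise $\det(t't)\equiv0$. Applying $(-1)^{mj}D_a^j$ to (15) at $a=I$, we obtain
$$\int_Vu(\xi'y)\,d\xi=b_j\,\Delta(y)^{-\ell/2-j}. \tag{16}$$

The function $u(t)$ is $\Delta(t)^{-n/2}$ times a polynomial in the entries of $(I+t't)^{-1}$. These entries are bounded by $1$, so $|u|\le C\Delta^{-n/2}$.

The Radon transform of $f(x+\varepsilon\,\cdot)$ is $\varepsilon^{-km}Rf(\xi,\xi'x+\varepsilon t)$. Estimate (5), applied to this function, shows that the integral in (14) converges absolutely. By (4) and (16), the expression under the limit equals
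$$\int_{M_{n,m}}f(x+\varepsilon y)\,G(y)\,dy,\qquad G=\kappa^{-1}b_j\,\Delta^{-\ell/2-j}.$$

Cancelling gamma factors in the definition of $A_n$ gives $A_n(\lambda)=\pi^{nm/2}\Gamma_m(\frac{\lambda-n}2)/\Gamma_m(\frac\lambda2)$ for $\lambda>n+m-1$. This applies to $\lambda=\ell+2j$, because $\ell+2j>nm\ge n+m-1$. Hence $\int G=1$ by (3).

Also $G(y)\le C(1+|y|^2)^{-(\ell+2j)/2}$, which is radially decreasing and integrable on $\mathbb R^{nm}$. For such a kernel, the averages above converge to $f$ in $L^p$ and at every Lebesgue point. They converge uniformly when $f$ is continuous and vanishes at infinity [SW, Chapter I, Theorems 1.18 and 1.25]. ∎

For $n=2$ and $k=m=j=1$, the filter is $u(t)/\kappa=(1-t^2)/\big(2\pi(1+t^2)^2\big)$. This is the exponentially damped ramp filter of planar tomography.
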